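\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\title{Cocycle superrigidity and cohomology\\ of minimal Cantor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite finitely generated group has one end if and only if it has a
free minimal action on the Cantor set for which every continuous cocycle
into a discrete group is cohomologous to a homomorphism.
For $d\ge2$ we show that every minimal $\Z^d$-system has a free minimal
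Cantor extension with the same cohomology in degrees less than $d$.
This determines the possible first cohomology groups of free minimal
Cantor $\Z^d$-systems. In particular the group can be just $\Z^d$, even
for a subshift.
\end{abstract}

\section{Introduction}

The groups $H^k(\Z^d,C(X,\Z))$ are basic invariants of a free minimal
action of $\Z^d$ on the Cantor set $X$. They are the \v Cech cohomology
groups of the suspension, which is a tiling space when $X$ is a subshift.
The first of them always contains a copy of $\Z^d$, given by the
homomorphisms $\Z^d\to\Z$. For $d=1$ it is always strictly larger.
Giordano, Putnam and Skau \cite{GPS1}, following Kellendonk and Putnam
\cite{KP}, conjectured that for every $d$ there are classes whose averages
are arbitrarily small nonzero vectors of $\R^d$. Clark and Sadun \cite{CS}
disproved this with a $\Z^2$-subshift for which the set of averages is
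$\Z^2$. This leaves open whether the group itself can reduce to $\Z^d$
and, more generally, which groups occur. The dense groups between $\Z^d$
and $\Q^d$ are realized by odometers \cite{GPS2}.

Without minimality, much stronger rigidity is known. Schmidt \cite{S}
proved that continuous cocycles into discrete groups are cohomologous to
homomorphisms for full $\Z^d$-shifts, $d\ge2$, and for certain other shifts
of finite type. Chung and Jiang \cite{CJ} and Cohen \cite{C} proved this
for full shifts over all one-ended groups. X.~Li \cite{L} showed how
results of this kind give rigidity for continuous orbit equivalence. The
systems in these superrigidity theorems allow pieces of different orbits
to be glued together, and they are far from minimal. We know of no earlier
free minimal example.

In this paper we settle both questions for minimal systems. We first show
that an infinite finitely generated group has a cocycle superrigid free
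minimal Cantor action exactly when it has one end (Theorem \ref{ends}).
For an amenable group the action can be chosen uniquely ergodic. If the
amenable group has no nontrivial finite normal subgroup, then every free
action which is continuously orbit equivalent to this one is conjugate to
it (Corollary \ref{coe}).

We then turn to higher degrees. Every minimal action of $\Z^d$ on a compact
metrizable space has a free minimal Cantor extension which induces
isomorphisms on the cohomology of the suspensions in all degrees less than
$d$ (Theorem \ref{extension}). The same holds for the fundamental group of
any closed aspherical $d$-manifold. It follows that, for $d\ge2$, the first
cohomology groups of free minimal Cantor $\Z^d$-systems are precisely the
countable torsion-free abelian groups containing $\Z^d$
(Corollary \ref{range}). We also construct a free minimal subshift whose
tiling space has the cohomology of the torus $\T^d$ in every degree less
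than $d$ (Theorem \ref{subshift}). This is impossible in degree $d$.

Our minimal systems are inverse limits of non-minimal ones. Each bonding
map writes prescribed patterns on sparse Rokhlin towers and fills the gaps
by a local rule. Several ingredients come from earlier work. The proof of
Proposition \ref{glue} is a version of the homoclinic argument of
\cite{S,CJ,C}, and its hypothesis is related to the finite extension
property of \cite{BMP}. Approximation of strongly irreducible subshifts by
minimal ones appears in \cite{FT,FSZ}. The use of a full shift as the
interval of a homotopy, and the related retracts of full shifts, are taken
from Poirier and Salo \cite{PS}. We combine these homotopies with
cohomological descent \cite{D}.

\section{Preliminaries}

Throughout, $G$ is an infinite group with a finite symmetric generating
set $S$. We write $|g|$ for the word length and $B_r=\{g:|g|\le r\}$. The
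Cayley graph has edges $\{g,sg\}$, $s\in S$. Thus the distance from $g$ to
$h$ is $|gh^{-1}|$, and the $r$-neighborhood of $P\subset G$ is $B_rP$.

\begin{df}
A \emph{system} is a nonempty compact metrizable space with an action of
$G$ by homeomorphisms. A \emph{$G$-map} is a continuous equivariant map,
not necessarily surjective. For a finite set $A$, the group acts on $A^G$
by $(gx)_h=x_{hg}$. A \emph{subshift} is a nonempty closed invariant subset
of $A^G$. Two of its points are \emph{homoclinic} if they differ at only
finitely many sites.
\end{df}

A subset $U$ of a system is \emph{$r$-separated} if $gU\cap U=\emptyset$
for $0<|g|\le r$. A free zero-dimensional system $X$ has a finite partition
into clopen $r$-separated sets. Go through these sets in order, keeping the
points which are not in a $B_r$-translate of a point already kept. This
gives a clopen $r$-separated set $U$ with $B_rU=X$.

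\begin{df}
Let $\Gamma$ be a discrete group. A \emph{cocycle} on a system $X$ is a
continuous map $c:G\times X\to\Gamma$ with $c(gh,x)=c(g,hx)c(h,x)$. We call
$X$ \emph{superrigid} if, for every $\Gamma$ and every cocycle $c$, there
are a continuous map $\beta:X\to\Gamma$ and a homomorphism
$\phi:G\to\Gamma$ such that
\[ \beta(gx)\,c(g,x)\,\beta(x)^{-1}=\phi(g)\qquad(g\in G,\ x\in X). \]
\end{df}

\begin{df}
For $n\ge1$, let $M_n$ be the subshift of all colorings
$G\to\{1,\dots,|B_n|\}$ in which distinct sites at distance at most $n$
have different colors. A partial coloring with this property is called
\emph{proper}. Put $M=\prod_{n\ge1}M_n$.
\end{df}

Each site has only $|B_n|-1$ other sites within distance $n$. Hence every
proper partial coloring extends to a point of $M_n$. In particular $M$ is
nonempty, and the action on it is free.

Given $m\in M_n$, there is a canonical extension. For
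$j=1,\dots,|B_n|$ in turn, give each uncolored site $g$ with $m_g=j$ the
least color not yet used in $B_ng$. Sites treated at the same step are more
than $n$ apart, so the result is proper. We call it the \emph{completion
along $m$}. It is equivariant, and its value at a site depends only on the
partial coloring and on $m$ within a bounded distance of that site.

\section{Gluing and cocycles}

\begin{df}
A subshift $X$ has the \emph{gluing property} if there is $r$ such that the
following holds. Whenever $x,y\in X$ and $P,Q\subset G$ satisfy $x=y$ on
$B_rP\cap B_rQ$, there is $z\in X$ with $z=x$ on $P$ and $z=y$ on $Q$.
\end{df}

The subshift $M_n$ has this property with $r=n$, because the partial
coloring given by $x$ on $P$ and $y$ on $Q$ is well defined and proper. The
property passes to finite products.

\begin{prop}\label{glue}
If $G$ has one end, then every subshift $X$ with the gluing property is
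superrigid. Moreover, $M$ is superrigid.
\end{prop}

\begin{proof}
Let $c$ be a cocycle. Choose $l$ such that $c(s,x)$ depends only on
$x|_{B_l}$ for $s\in S$. Then $c(g,x)$ is determined by the restriction of
$x$ to the $l$-neighborhood of any path from $e$ to $g$.

Let $x,y$ be homoclinic, and let $D$ be the set where they differ. If
$g\notin B_lD$, then $c(g,x)^{-1}c(g,y)$ does not change when $g$ is
replaced by $sg$. Since $G$ has one end, $G\setminus B_lD$ has a cofinite
component. Let $b(x,y)$ be the value of $c(g,x)^{-1}c(g,y)$ on this
component. For homoclinic points we have
\begin{equation}\label{hol}
b(x,z)=b(x,y)b(y,z),\qquad b(gx,gy)=c(g,x)\,b(x,y)\,c(g,y)^{-1}.
\end{equation}

We claim that $b(x,y)=1$ if $x=y$ on $B_{3(l+r)}$. Take a bi-infinite
geodesic through $e$, with halves $\gamma_+$ and $\gamma_-$. Put
\[ P=B_l\gamma_+\cup(G\setminus B_rD),\qquad Q=B_l\gamma_-. \]
Since $B_{l+r}\gamma_+\cap B_{l+r}\gamma_-\subset B_{3(l+r)}$, the set
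$B_rP\cap B_rQ$ misses $D$. So there is $z\in X$ equal to $x$ on $P$ and to
$y$ on $Q$. It is homoclinic to $x$ and $y$. Computing along $\gamma_+$
gives $b(x,z)=1$, and computing along $\gamma_-$ gives $b(z,y)=1$. This
proves the claim.

Fix $x_0\in X$. Gluing with $P$ finite and $Q=G\setminus B_{2r}P$ shows
that the homoclinic class of $x_0$ is dense. On this class,
$\beta(x)=b(x_0,x)$ depends only on $x|_{B_{3(l+r)}}$, by the claim and
(\ref{hol}). Hence $\beta$ extends continuously to $X$.

We next check that
\begin{equation}\label{beta}
b(x,y)=\beta(x)^{-1}\beta(y)
\end{equation}
for every homoclinic pair. It is true in the class of $x_0$. In general,
let $x'$ tend to $x$ within that class, and let $y'$ equal $y$ on $D$ and
$x'$ elsewhere. Once $x'=x$ on $B_{2r}D$, gluing with $P=B_rD$ and
$Q=G\setminus P$ shows that $y'\in X$. The points $x',y'$ then differ
exactly on $D$. For a fixed $g$ in the cofinite component of
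$G\setminus B_lD$, we get $c(g,x')^{-1}c(g,y')=\beta(x')^{-1}\beta(y')$.
Passing to the limit gives (\ref{beta}).

By (\ref{hol}) and (\ref{beta}), the function
$x\mapsto\beta(gx)c(g,x)\beta(x)^{-1}$ is constant on homoclinic classes.
It is continuous, so it is constant. A cocycle which does not depend on $x$
is a homomorphism.

Finally, for a cocycle on $M$, the functions $c(s,\cdot)$ factor through a
finite product of the $M_n$. The projection onto this product is
surjective, so the cocycle descends to it, and the first part applies.
\end{proof}

The next lemma lets us pass to limits without assuming that $G$ is
finitely presented. For a partition $\cP$, we write $\cP(z)$ for the member
containing $z$.

\begin{lem}\label{stable}
Let $Z$ be a superrigid system with a compatible metric, and let $\cP$ be a
finite clopen partition of $Z$. There is $\delta>0$ with the following
property. Let $\theta:X\to Z$ be a $G$-map with $\delta$-dense image. Let
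$c$ be a cocycle on $X$ such that $c(s,x)$ depends only on $s$ and
$\cP(\theta x)$ for $s\in S$. Then $c$ is cohomologous to a homomorphism.
\end{lem}

\begin{proof}
Let $F$ be the free group on $S\times\cP$. For a word $w=s_k\cdots s_1$ in
$S$ and $z\in Z$, put
\[ u(w,z)=\bigl(s_k,\cP(s_{k-1}\cdots s_1z)\bigr)\cdots
\bigl(s_1,\cP(z)\bigr)\in F. \]
Let $N$ be the normal closure of all $u(w,z)$ for which $w$ represents $e$.
Then $u$ induces a cocycle on $Z$ with values in $F/N$. By superrigidity,
there are a locally constant map $\beta:Z\to F$ and elements $f_s\in F$
with
\[ f_s^{-1}\beta(sz)\,u(s,z)\,\beta(z)^{-1}\in N\qquad(s\in S,\ z\in Z). \]
Only finitely many elements occur on the left. They therefore lie in the
normal closure of finitely many relators $u(w_i,z_i)$. Choose $\delta$ such
that each $u(w_i,\cdot)$ is constant on the closed $\delta$-ball about
$z_i$.

Given $\theta$ and $c:G\times X\to\Gamma$, there is a homomorphism
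$\lambda:F\to\Gamma$ with $c(s,x)=\lambda(u(s,\theta x))$. Each
$u(w_i,z_i)$ equals $u(w_i,\theta x_i)$ for some $x_i\in X$, so $\lambda$
sends it to $c(e,x_i)=1$. Thus $\lambda\circ\beta\circ\theta$ transforms
$c$ into a cocycle with the constant value $\lambda(f_s)$ at each $s\in S$.
This cocycle is a homomorphism.
\end{proof}

\section{Minimal inverse limits}

We say that a $G$-map $Z'\to Z$ is \emph{$\delta$-minimal} if the image of
every orbit of $Z'$ is $\delta$-dense in $Z$.

\begin{lem}\label{limit}
Suppose that zero-dimensional systems $Z_1\leftarrow Z_2\leftarrow\cdots$
are chosen inductively, and that at each step the $G$-map $Z_{n+1}\to Z_n$
can be made $\delta_n$-minimal for any prescribed $\delta_n>0$. If the
$\delta_n$ are chosen small enough, then $X=\varprojlim Z_n$ is minimal. If
all the $Z_n$ are superrigid, we can also arrange that $X$ is superrigid.
\end{lem}

\begin{proof}
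Choose the metric on each new space so that its bonding map is
$1$-Lipschitz. Take $\delta_n<1/n$. Every orbit of $X$ then has $1/n$-dense
image in $Z_n$ for all $n$, so it is dense in $X$.

For the second statement, choose a clopen partition $\cP_n$ of $Z_n$ of
mesh less than $1/n$. Take $\delta_n$ also smaller than the constant of
Lemma \ref{stable} for $(Z_n,\cP_n)$. Any finitely many locally constant
functions on $X$ factor through $\cP_n$ for large $n$. So that lemma
applies to every cocycle on $X$.
\end{proof}

Now let $Y$ be a minimal system, of any dimension. For each $n\ge1$ choose
a finite family $(f_a)_{a\in A_n}$ of continuous functions $Y\to[0,1]$,
with supports of diameter at most $1/n$ and with $\max_{a\in A_n}f_a=1$
everywhere. There are only countably many numbers of the form
\[ \max_{y\in Y}\ \min_{1\le i\le k}f_{a_i}(h_iy),
\qquad a_i\in\bigcup_nA_n,\quad h_i\in G. \]
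Fix $\tau\in(0,1)$ different from all of them. Define
\[ \widetilde Y=\Bigl\{(y,a)\in Y\times\prod_nA_n^G:\
f_{a_{n,h}}(hy)\ge\tau\text{ for all }n,h\Bigr\},
\qquad Z_Y=\widetilde Y\times M. \]
The set $\widetilde Y$ is closed and invariant, and $y$ is determined by
$a$. Thus $Z_Y$ is a free zero-dimensional system with a surjective $G$-map
$\pi:Z_Y\to Y$. When $Y$ is a point, we take each $A_n$ to be a singleton,
so that $Z_Y=M$. We call the coordinates in $A_n^G\times M_n$ the
\emph{$n$-th layer} of $Z_Y$.

\begin{lem}\label{write}
For every $\delta>0$ there is a $\delta$-minimal $G$-map
$\theta:Z_Y\to Z_Y$ with $\pi\theta=\pi$.
\end{lem}

\begin{proof}
Fix $N$. Let $p$ range over the finitely many patterns which points of
$Z_Y$ show on $B_N$ in the first $N$ layers. It suffices to make every $p$
occur in every point of the image.

Write $p_{n,h}\in A_n$ for the symbols of $p$ coming from $\widetilde Y$.
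By the choice of $\tau$, the open set
\[ O_p=\{y\in Y:f_{p_{n,h}}(hy)>\tau\text{ for all }n\le N,\ h\in B_N\} \]
is nonempty. As $Y$ is minimal, $\pi^{-1}(O_p)$ meets every orbit. By
compactness there are $K$ and clopen sets $U_p\subset\pi^{-1}(O_p)$ with
$B_KU_p=Z_Y$.

Choose elements $g_p\in G$ at mutual distance greater than $2K+3N$. Put
$R=2\max_p|g_p|+2K+3N$, and take a clopen $R$-separated set $V$ with
$B_RV=Z_Y$. For $v\in V$, let $k_p(v)$ be the first element of $B_K$, in a
fixed order, with $k_p(v)g_pv\in U_p$. The sets
\[ V_p=\{k_p(v)g_pv:v\in V\}\subset U_p \]
are clopen, and each meets every orbit. By the choice of the $g_p$ and of
$R$, they are pairwise disjoint and their union is $3N$-separated.

We define $\theta(z)$. Keep $\pi(z)$ and all layers above $N$. Whenever
$gz\in V_p$, write the translate of $p$ on the block $B_Ng$. These blocks
are more than $N$ apart. In $A_n^G$, $n\le N$, keep the old symbols outside
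the blocks. The result lies in $\widetilde Y$ because $g\pi(z)\in O_p$ for
each block. In $M_n$, $n\le N$, the blocks carry a proper partial coloring,
which we complete along the old $M_n$-coordinate of $z$. The map $\theta$
is continuous and equivariant, and every $p$ occurs in every $\theta(z)$.
\end{proof}

\begin{thm}\label{exist}
If $G$ has one end, then it has a superrigid free minimal action on the
Cantor set. If $G$ is also amenable, the action can be chosen uniquely
ergodic.
\end{thm}

\begin{proof}
Apply Lemma \ref{limit} with all $Z_n=M$, using Proposition \ref{glue} and
Lemma \ref{write} for $Y$ a point. The limit $X$ is minimal and superrigid.
It is free because it maps to $M$. An infinite minimal system has no
isolated point, so $X$ is a Cantor set.

Suppose that $G$ is amenable, and fix an ergodic invariant probability
measure $\mu$ on $M$. We construct $G$-maps $\theta':M\to M$ which send all
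invariant probability measures into a prescribed neighborhood of $\mu$.

We use the following form of the Rokhlin lemma for a free zero-dimensional
system \cite[Theorem 3.13]{KS}. For $\ep>0$ there are finitely many clopen
sets $V_i$ and finite sets $T_i\subset G$, as left invariant as we wish,
such that the sets $tV_i$ $(t\in T_i)$ are pairwise disjoint and their
union has measure greater than $1-\ep$ for every invariant probability
measure. (Open bases can be shrunk to clopen ones by Dini's theorem.)

Fix $N$. When the $T_i$ are sufficiently invariant, the mean ergodic
theorem gives points $z_i\in M$ whose empirical measures over $T_i$ are
within $\ep$ of $\mu$ on all cylinders given by $B_N$ and the first $N$
layers. Whenever $gz\in V_i$, copy the first $N$ layers of $z_i$ from the
site $t$ to the site $tg$, for all $t$ with $B_Nt\subset T_i$. These
partial colorings are proper. Complete them along $z$, and keep the other
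layers. This defines $\theta'(z)$. If $v\in V_i$ and $B_{2N}t\subset T_i$,
then $\theta'(tv)$ and $tz_i$ lie in the same cylinder. We may assume that
this covers all but an $\ep$-fraction of each $T_i$. Then $\theta'_*\nu$ is
within $3\ep$ of $\mu$ on these cylinders, for every invariant $\nu$.

If $\theta$ is $\delta$-minimal, so is $\theta\theta'$. Use these
compositions as bonding maps. At step $n$, choose $\theta'$ so that the
invariant measures on $Z_{n+1}$ have images of diameter less than $1/n$ in
the spaces of measures on $Z_1,\dots,Z_n$. The limit is then uniquely
ergodic.
\end{proof}

\section{Ends and orbit equivalence}

\begin{prop}\label{many}
If $G$ has more than one end, then no free zero-dimensional system $X$ is
superrigid.
\end{prop}

\begin{proof}
Choose an infinite set $E\subset G$ with infinite complement such that only
finitely many edges leave $E$. Let $B_a$ contain their endpoints. Put
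$l=2a+3$, and take a clopen $l$-separated set $U$ with $B_lU=X$.

Fix $x\in X$. If $hx\in U$, the \emph{wall at $h$} is the set of edges with
exactly one endpoint in $Eh$. Its \emph{sides} are $Eh$ and the complement.
The wall lies in the connected ball $B_ah$, and these balls are more than
$3$ apart. So each wall lies on one side of any other. For two walls, one
of the four intersections of sides then has no boundary edge, and is
therefore empty. It follows that the walls are the edges of a tree $T_x$,
whose vertices are the classes of elements of $G$ not separated by any
wall.

There is a constant $K$, depending only on $a$, such that each side of the
wall at $h$ contains a wall adjacent to it in $T_x$ and located at a point
of $B_Kh$. Indeed, the side is infinite, so it contains a point $g$ at
distance $l+2a+1$ from $h$. The ball $B_{l+a}g$ lies in this side and
contains a wall. Take a path of bounded length within the side which starts
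at the wall at $h$, passes through $g$, and crosses that other wall. The
first wall it crosses is as required.

Partition $U$ into clopen $K$-separated sets $U_1,\dots,U_m$. Let $\Gamma$
be the free product of $m$ groups of order two, with generators
$\sigma_1,\dots,\sigma_m$. Label the wall at $h$ by $\sigma_i$ if
$hx\in U_i$. Let $c(g,x)$ be the product, from right to left, of the labels
of the walls crossed by a path from $e$ to $g$. Since $T_x$ is a tree, this
does not depend on the path, and $c$ is a cocycle. By the previous
paragraph, $T_x$ contains a ray on which consecutive labels differ. Hence
$c$ takes infinitely many values. On the other hand, the word length of
$c(g,x)$ is at most the number of walls separating $e$ from $g$, which is
at most $1+|g|/3$.

Suppose that $c$ is cohomologous to a homomorphism $\phi$. The transfer
function has finite range, so the translation length of $\phi(g)$ on the
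Cayley tree of $\Gamma$ is at most $|g|/3$. This length is an integer, so
it vanishes for $|g|\le2$. A finitely generated group acting on a tree has
a fixed point if its generators and their pairwise products do
\cite[I.6.5]{Se}. Therefore $\phi(G)$ is finite, and $c$ takes finitely
many values. This is a contradiction.
\end{proof}

Combining this with Theorem \ref{exist}, we obtain the following.

\begin{thm}\label{ends}
An infinite finitely generated group has a superrigid free minimal action
on the Cantor set if and only if it has one end.
\end{thm}

Two free actions are \emph{continuously orbit equivalent} if some
homeomorphism carries orbits onto orbits and both orbit cocycles are
continuous. The following deduction is of the kind given in \cite{L}. For
minimal actions of $\Z$, the corresponding result among $\Z$-actions is a
case of the theorem of Boyle and Tomiyama \cite{BT}.

\begin{cor}\label{coe}
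Let $G$ be amenable and one-ended, with no nontrivial finite normal
subgroup. Let $X$ be as in Theorem \ref{exist}. If a free action of a
countable group $H$ is continuously orbit equivalent to $X$, then the two
actions are conjugate along an isomorphism $G\to H$.
\end{cor}

\begin{proof}
We may assume that $H$ acts on $X$ with the same orbits, and write
$gx=c(g,x)x$. Take $\beta$ and $\phi$ for the cocycle $c$. The map
$g\mapsto c(g,x)$ is injective, and it takes finitely many values on
$\ker\phi$. So $\ker\phi$ is finite, hence trivial.

Put $\psi(x)=\beta(x)x$. Then $\psi(gx)=\phi(g)\psi(x)$. If
$\psi(x)=\psi(x')$, then $x'=gx$ for some $g$, and freeness gives
$\phi(g)=e$. Thus $\psi$ is injective. It is locally given by elements of
$G$, so $\psi(X)$ is a clopen set of full measure for a $G$-invariant
probability measure. By minimality this measure has full support, and
$\psi$ is a homeomorphism.

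Finally, let $h\in H$. We have $h\psi(x)=\psi(x')$ for some $x'$, which
lies in the orbit of $x$. Writing $x'=gx$ gives $h=\phi(g)$.
\end{proof}

\section{Higher cohomology}

In this section we assume that $G$ has a finite classifying complex, with
universal cover $EG$, and that
\begin{equation}\label{hyp}
H^k(G,\Z G)=0\qquad\text{for }k<d.
\end{equation}
In particular $G$ is torsion-free. By Poincar\'e duality, these assumptions
hold for the fundamental group of a closed aspherical $d$-manifold, such as
$\Z^d$.

For a system $Y$, put $\Omega_Y=(Y\times EG)/G$. Let $H^k_G(Y)$ be the
integral \v Cech cohomology, equivalently sheaf cohomology, of this compact
space. For $G=\Z^d$ we take $EG=\R^d$, so $\Omega_Y$ is the suspension. If
$Y$ is zero-dimensional, the Leray spectral sequence of
$\Omega_Y\to EG/G$ gives
\[ H^k_G(Y)=H^k(G,C(Y,\Z)). \]
The functor $H^k_G$ takes inverse limits of systems to direct limits.

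Let $I=\{0,1\}^G$, and let $\mathbf0,\mathbf1$ be its constant points.

\begin{lem}\label{homotopy}
Let $Z$ be zero-dimensional and let $F:I\times Z\to Z'$ be a $G$-map. Then
$F(\mathbf0,\cdot)$ and $F(\mathbf1,\cdot)$ induce the same map on $H^k_G$
for $k<d$.
\end{lem}

\begin{proof}
The monomials $\prod_{g\in P}t_g$, with $P\subset G$ finite, form a basis
of $C(I,\Z)$. Since $G$ is torsion-free, it permutes the nonconstant
monomials freely. Hence $C(I,\Z)=\Z\oplus L$, where $L$ is a free
$\Z G$-module, and
\[ C(I\times Z,\Z)=C(Z,\Z)\oplus\bigl(L\otimes C(Z,\Z)\bigr). \]
The group $C(Z,\Z)$ is free abelian, so the second summand, with the
diagonal action, is a free $\Z G$-module. The cohomology of $G$ commutes
with direct sums. By (\ref{hyp}), this summand has no cohomology in degrees
less than $d$. So the projection $I\times Z\to Z$ induces an isomorphism in
those degrees. The sections given by $\mathbf0$ and $\mathbf1$ both induce
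its inverse.
\end{proof}

\begin{df}
Let $\pi:Z\to Y$ be a surjective $G$-map, with $Z$ zero-dimensional. We say
that $\pi$ \emph{admits interpolation} if there is a $G$-map
$J:I\times(Z\times_YZ)\to Z$ such that
\[ \pi J(t,z,z')=\pi z,\qquad J(\mathbf0,z,z')=z,\qquad
J(\mathbf1,z,z')=z'. \]
\end{df}

\begin{lem}\label{descent}
If $\pi:Z\to Y$ admits interpolation, then $\pi^*:H^k_G(Y)\to H^k_G(Z)$ is
an isomorphism for $k<d$.
\end{lem}

\begin{proof}
Let $Z^{[p]}$ be the fiber product of $p+1$ copies of $Z$ over $Y$. It is
zero-dimensional. Let $\pi_p:\Omega_{Z^{[p]}}\to\Omega_Y$ be the induced
map. The alternating sums of the face maps give a complex of sheaves
\[ 0\to\Z\to\pi_{0*}\Z\to\pi_{1*}\Z\to\cdots \]
on $\Omega_Y$. By proper base change, its stalk at a point with fiber
$\Phi$ is
\[ 0\to\Z\to C(\Phi,\Z)\to C(\Phi^2,\Z)\to\cdots. \]
This is exact, since inserting a fixed point of $\Phi$ as first variable
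gives a contraction. The fibers are compact and zero-dimensional, so the
higher direct images under $\pi_p$ vanish. We obtain the descent spectral
sequence
\[ E_1^{p,q}=H^q_G(Z^{[p]})\ \Longrightarrow\ H^{p+q}_G(Y), \]
with edge map $\pi^*$.

Let $\Delta:Z\to Z^{[p]}$ be the diagonal. The first projection is a left
inverse of $\Delta$. The map
\[ (t,z_0,\dots,z_p)\mapsto\bigl(J(t,z_0,z_0),\dots,J(t,z_0,z_p)\bigr) \]
joins the other composition to the identity. By Lemma \ref{homotopy},
$\Delta^*$ is an isomorphism in degrees $q<d$. Face maps commute with
diagonals, so for $q<d$ the $q$-th row of $E_1$ is
\[ H^q_G(Z)\xrightarrow{\ 0\ }H^q_G(Z)\xrightarrow{\ 1\ }H^q_G(Z)
\xrightarrow{\ 0\ }\cdots. \]
In these rows, $E_2^{0,q}=H^q_G(Z)$ and $E_2^{p,q}=0$ for $p>0$. The lemma
follows.
\end{proof}

\begin{lem}\label{interp}
The map $\pi:Z_Y\to Y$ admits interpolation. So do the maps from $M$ and
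from $A^G\times M$ to a point, and the projection $X\times M\to X$ for
every zero-dimensional system $X$.
\end{lem}

\begin{proof}
We define $J$ one coordinate at a time. In $A_n^G$ or $A^G$, take the
symbol of $z$ at the sites where $t=0$, and the symbol of $z'$ elsewhere.
For a fixed $y$, the conditions defining $\widetilde Y$ each involve a
single site, so they are preserved.

In $M_n$, give a site $g$ its color in $z$ if $t=0$ on $B_ng$, and its
color in $z'$ if $t=1$ on $B_ng$. Sites of the two kinds are more than $n$
apart, so this partial coloring is proper. Complete it along the
$M_n$-coordinate of $z$.
\end{proof}

\begin{thm}\label{extension}
Suppose that $G$ has a finite classifying complex and satisfies
\textup{(\ref{hyp})}. For every minimal system $Y$ there are a free minimal
Cantor system $X$ and a surjective $G$-map $X\to Y$ inducing isomorphisms
\[ H^k_G(Y)\cong H^k(G,C(X,\Z))\qquad\text{for all }k<d. \]
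\end{thm}

\begin{proof}
Apply Lemma \ref{limit} with all $Z_n=Z_Y$ and with the bonding maps of
Lemma \ref{write}. As before, the limit $X$ is a free minimal Cantor
system. The bonding maps commute with $\pi$, so $X$ maps to $Y$. This map
is onto because $Y$ is minimal. By Lemmas \ref{descent} and \ref{interp},
each map $H^k_G(Y)\to H^k_G(Z_n)$ is an isomorphism for $k<d$. Pass to the
direct limit.
\end{proof}

\begin{cor}\label{range}
Let $d\ge2$, and let $A$ be an abelian group with a given subgroup $\Z^d$.
The following are equivalent.
\begin{enumerate}
\item $A$ is countable and torsion-free.
\item There are a free minimal Cantor $\Z^d$-system $X$ and an isomorphism
$H^1(\Z^d,C(X,\Z))\cong A$ which identifies the classes of homomorphisms
with the given subgroup.
\end{enumerate}
In this case $X$ can be chosen with $H^k(\Z^d,C(X,\Z))\cong\bigwedge^kA$
for all $k<d$.
\end{cor}

\begin{proof}
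The first \v Cech cohomology group of a compact metrizable space is
countable and torsion-free. So (2) implies (1).

Assume (1). The rational vector space $A\otimes\Q$ has countable dimension,
so the inclusion of $\Z^d$ in $\R^d$ extends to an embedding
$A\subset\R^d$. Let $Y$ be the Pontryagin dual of the discrete group
$A/\Z^d$. Let $n\in\Z^d$ act on $Y$ by adding the character
$a\mapsto\langle a,n\rangle\bmod1$. These characters separate the points of
$A/\Z^d$, so they are dense in $Y$ and the action is minimal.

The map $(y,v)\mapsto y+\langle\,\cdot\,,v\rangle$ identifies the
suspension of $Y$ with the dual group $\widehat A$. Its projection to
$\T^d$ is dual to $\Z^d\subset A$. Since $\widehat A$ is the inverse limit
of the tori dual to the finitely generated subgroups of $A$, its cohomology
is naturally $\bigwedge^*A$. Now apply Theorem \ref{extension}.
\end{proof}

\section{Subshifts}

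In this section $G=\Z^d$ with $d\ge2$. We keep multiplicative notation. To
obtain a subshift in the limit, we use inclusions as bonding maps.

\begin{df}
A subshift $X\subset A^G$ is a \emph{local retract} if there is a $G$-map
$\rho:A^G\times M\to X$ with $\rho(x,m)=x$ for all $x\in X$ and $m\in M$.
\end{df}

By continuity there is $r$ such that $\rho(x,m)_g$ depends on $x$ only
through $x|_{B_rg}$. Consequently,
\begin{equation}\label{local}
\rho(x,m)_g=x_g\quad\text{if $x$ agrees on $B_rg$ with a point of $X$.}
\end{equation}

\begin{lem}\label{retract}
A local retract $X$ has the gluing property, and
$H^k(G,\Z)\to H^k_G(X)$ is an isomorphism for $k<d$.
\end{lem}

\begin{proof}
Let $x,y\in X$ agree on $B_rP\cap B_rQ$. Let $w$ equal $x$ on $B_rP$ and
$y$ elsewhere. By (\ref{local}), $\rho(w,m)$ equals $x$ on $P$ and $y$ on
$Q$, for any $m$.

The system $X\times M$ is an equivariant retract of $A^G\times M$. By
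Lemmas \ref{descent} and \ref{interp}, the map
$H^k(G,\Z)\to H^k_G(A^G\times M)$ is an isomorphism for $k<d$. Hence so is
the map to $H^k_G(X\times M)$. The same lemmas identify the last group with
$H^k_G(X)$.
\end{proof}

\begin{lem}\label{subretract}
For every local retract $X$ and every $\delta>0$, there is a local retract
$X'\subset X$ whose inclusion is $\delta$-minimal.
\end{lem}

\begin{proof}
Fix $N$. By repeated gluing, there are $x^*\in X$ and $K$ such that
$w=x^*|_{B_K}$ contains a translate of every pattern of $X$ on $B_N$. Say
that $w$ \emph{occurs at $g$} in $x$ if $(gx)|_{B_K}=w$. Put $R=2K+2r$. Let
$X'$ consist of those $x\in X$ in which $w$ occurs at some point of every
ball $B_Rg$. This set is closed and invariant. For large $N$, each of its
orbits is $\delta$-dense in $X$.

Given $(x,m)\in X\times M$, go through the colors of the $M_R$-coordinate
of $m$ in order. At a given step, select all sites $g$ of the current color
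such that $w$ occurs at no point of $B_Rg$. On each block $B_{K+r}g$,
replace the current configuration by the translate of $x^*|_{B_{K+r}}$.
These blocks are disjoint. Then apply $\rho(\cdot,m)$.

By (\ref{local}), $w$ now occurs at every selected $g$, and nothing has
changed outside the balls $B_{K+2r}g$. Every earlier occurrence is at
distance greater than $R$ from the selected sites, so it survives. After
the last color we have a point of $X'$. If $x\in X'$, no site is ever
selected and the result is $x$. The procedure is continuous and
equivariant. Applying it after $\rho$ shows that $X'$ is a local retract.
\end{proof}

\begin{thm}\label{subshift}
For $d\ge2$ there is a superrigid free minimal subshift
$X\subset\{0,1\}^{\Z^d}$ such that the projection $\Omega_X\to\T^d$ induces
isomorphisms on integral \v Cech cohomology in all degrees less than $d$.
In particular, $H^1(\Z^d,C(X,\Z))=\Z^d$.
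\end{thm}

\begin{proof}
Start with the full shift $X_1$. Lemmas \ref{subretract} and \ref{limit}
give local retracts $X_1\supset X_2\supset\cdots$ with minimal intersection
$X$. By Lemma \ref{retract} and Proposition \ref{glue}, we can arrange that
$X$ is superrigid. The statement on cohomology follows from
Lemma \ref{retract} by passing to the direct limit.

It remains to arrange freeness. Enumerate $G\setminus\{e\}$ as
$g_1,g_2,\dots$. If $\delta_1$ is small, both symbols occur in every $X_n$.
By gluing, some $x\in X_n$ has different symbols at $e$ and at a large
power of $g_n$. So the open set of points of $X_n$ moved by $g_n$ is
nonempty. Choose $\delta_n$ so small that $X$ must meet it. Since $G$ is
abelian, the fixed set of $g_n$ in $X$ is closed and invariant. It is a
proper subset, so it is empty.
\end{proof}

\section{Examples}

\begin{exm}
Theorem \ref{ends} applies to $\Z^d$ for $d\ge2$, to the fundamental groups
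of closed hyperbolic surfaces, and to $SL_n(\Z)$ for $n\ge3$. It also
applies to groups which are not finitely presented, such as the lamplighter
group $(\Z/2\Z)\wr\Z$ and the first Grigorchuk group. Corollary \ref{coe}
covers $\Z^d$ and these last two groups.
\end{exm}

\begin{exm}
By a theorem of Fathi and Herman \cite{FH}, a closed connected smooth
manifold $Y$ with a smooth free circle action has a minimal diffeomorphism
isotopic to the identity. Let one generator of $\Z^d$ act by it, and let
the others act trivially. The suspension is homeomorphic to $Y\times\T^d$.
Theorem \ref{extension} gives a free minimal Cantor system with the
cohomology of $Y\times\T^d$ in degrees less than $d$. For the lens space
$Y=L(p,1)$ and $d\ge3$, we get
\[ H^1\cong\Z^d,\qquad H^2\cong\Z^{d(d-1)/2}\oplus\Z/p\Z. \]
\end{exm}

\begin{exm}
The range of degrees in Theorems \ref{extension} and \ref{subshift} cannot
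be enlarged. For a free minimal Cantor $\Z^d$-system, $H^d(\Z^d,C(X,\Z))$
is the group of coinvariants of $C(X,\Z)$. An invariant probability measure
gives a homomorphism from this group to $\R$. Nonempty clopen sets have
positive measure, and this measure can be arbitrarily small, so the image
is dense. Hence the group is never isomorphic to $H^d(\T^d)=\Z$.
\end{exm}

\begin{thebibliography}{GPS2}

\bibitem[BT]{BT} M. Boyle and J. Tomiyama,
\emph{Bounded topological orbit equivalence and $C^*$-algebras},
J. Math. Soc. Japan 50 (1998).

\bibitem[BMP]{BMP} R. Brice\~no, K. McGoff and R. Pavlov,
\emph{Factoring onto $\Z^d$ subshifts with the finite extension property},
Proc. Amer. Math. Soc. 146 (2018).

\bibitem[CJ]{CJ} N.-P. Chung and Y. Jiang,
\emph{Continuous cocycle superrigidity for shifts and groups with one end},
Math. Ann. 368 (2017).

\bibitem[CS]{CS} A. Clark and L. Sadun,
\emph{Small cocycles, fine torus fibrations, and a $\Z^2$ subshift with
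neither}, Ann. Henri Poincar\'e 18 (2017).

\bibitem[C]{C} D. B. Cohen,
\emph{Continuous cocycle superrigidity for the full shift over a finitely
generated torsion group}, Int. Math. Res. Not. (2020).

\bibitem[D]{D} P. Deligne, \emph{Th\'eorie de Hodge III},
Publ. Math. IH\'ES 44 (1974).

\bibitem[FH]{FH} A. Fathi and M. Herman,
\emph{Existence de diff\'eomorphismes minimaux}, Ast\'erisque 49 (1977).

\bibitem[FSZ]{FSZ} J. Frisch, B. Seward and A. Zucker,
\emph{Minimal subdynamics and minimal flows without characteristic
measures}, Forum Math. Sigma 12 (2024).

\bibitem[FT]{FT} J. Frisch and O. Tamuz,
\emph{Symbolic dynamics on amenable groups: the entropy of generic shifts},
Ergodic Theory Dynam. Systems 37 (2017).

\bibitem[GPS1]{GPS1} T. Giordano, I. F. Putnam and C. F. Skau,
\emph{Cocycles for Cantor minimal $\Z^d$-systems},
Internat. J. Math. 20 (2009).

\bibitem[GPS2]{GPS2} T. Giordano, I. F. Putnam and C. F. Skau,
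\emph{$\Z^d$-odometers and cohomology}, Groups Geom. Dyn. 13 (2019).

\bibitem[KP]{KP} J. Kellendonk and I. F. Putnam,
\emph{The Ruelle--Sullivan map for actions of $\R^n$},
Math. Ann. 334 (2006).

\bibitem[KS]{KS} D. Kerr and G. Szab\'o,
\emph{Almost finiteness and the small boundary property},
Comm. Math. Phys. 374 (2020).

\bibitem[L]{L} X. Li, \emph{Continuous orbit equivalence rigidity},
Ergodic Theory Dynam. Systems 38 (2018).

\bibitem[PS]{PS} L. Poirier and V. Salo, \emph{Contractible subshifts},
preprint (2024).

\bibitem[S]{S} K. Schmidt,
\emph{The cohomology of higher-dimensional shifts of finite type},
Pacific J. Math. 170 (1995).

\bibitem[Se]{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
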